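\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[unicode,bookmarks,colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cH}{{\mathcal{H}}^{d-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\DeclareMathOperator{\supp}{supp}

\title[Traces of stable processes: a short proof]{A short proof of the trace asymptotics for symmetric stable processes on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Ba\~nuelos, Kulczycki and Siudeja proved that the heat trace of a symmetric $\alpha$-stable process in a bounded Lipschitz domain has a two-term expansion as $t\to0$, the second term being proportional to the area of the boundary. We derive their theorem from one elementary comparison inequality and dominated convergence. The proof needs no decomposition of the boundary into good and bad parts and no potential theory, and it covers Brownian motion at the same time.
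\end{abstract}

\maketitle

\section{Introduction and statement of main result}

Fix $d\ge2$ and $0<\alpha\le2$, and let $X_t$ be the L\'evy process in $\Rd$, with right-continuous paths, for which $E^0e^{i\xi\cdot X_t}=e^{-t|\xi|^\alpha}$. Its transition density $p(t,x,y)=p_t(x-y)$ is continuous in $(t,x,y)$ for $t>0$. The function $p_t$ is radial and radially nonincreasing, and
\begin{equation}\label{scalingp}
p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x).
\end{equation}
For an open set $D\subset\Rd$ put $\tau_D=\inf\{t\ge0: X_t\notin D\}$. The heat kernel of the process killed at time $\tau_D$ is $p_D=p-r_D$, where
\begin{equation}\label{rD}
r_D(t,x,y)=E^x\bigl(\tau_D<t;\ p(t-\tau_D,X_{\tau_D},y)\bigr).
\end{equation}
When $D$ is bounded, the trace of the killed semigroup is
\[
Z_D(t)=\int_Dp_D(t,x,x)\,dx=\sum_{n=1}^\infty e^{-\lambda_nt},
\]
where the $\lambda_n$ are the eigenvalues of $(-\Delta)^{\alpha/2}$ with zero condition outside $D$.

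The leading term of $Z_D(t)$ as $t\to0$ goes back to Blumenthal and Getoor \cite{BG}. For $\alpha=2$, the second term was obtained by van den Berg \cite{vdB} under a uniform two-sided ball condition, by Brossard and Carmona \cite{BC} for $C^1$ domains, and by Brown \cite{B} for Lipschitz domains. For $\alpha<2$, it was obtained by Ba\~nuelos and Kulczycki \cite{BK} under the ball condition, and by Ba\~nuelos, Kulczycki and Siudeja \cite{BKS} for Lipschitz domains. The purpose of this note is to give a short proof of the last result. Brown's theorem is included as the case $\alpha=2$.

\begin{theorem}[\cite{BKS} for $\alpha<2$, \cite{B} for $\alpha=2$]\label{main}
Let $d\ge2$ and $0<\alpha\le2$. If $D\subset\Rd$ is a bounded Lipschitz domain, with volume $|D|$ and boundary area $\cH(\partial D)$, then
\begin{equation}\label{expansion}
t^{d/\alpha}Z_D(t)=C_1|D|-C_2\cH(\partial D)\,t^{1/\alpha}+o(t^{1/\alpha}),\qquad t\to0.
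\end{equation}
The constants are
\[
C_1=p_1(0)=\frac{\omega_d\Gamma(d/\alpha)}{(2\pi)^d\alpha},\qquad
C_2=\int_0^\infty r_H(1,qe_1,qe_1)\,dq,
\]
where $\omega_d$ is the area of the unit sphere, $e_1=(1,0,\dots,0)$ and $H=\{x\in\Rd:x_1>0\}$.
\end{theorem}

The proof in \cite{BKS} starts from Brown's division of a boundary layer into a good and a bad set. At each good point, $D$ is compared with a half-space whose boundary lies at exactly the same distance from the point. The error is controlled through the Ikeda--Watanabe formula, the Poisson kernel of a half-space and heat kernel bounds in cones. The main term is then evaluated using Minkowski content and a Lipschitz estimate for $r_H$. Armstrong \cite{A} follows this scheme for unimodal L\'evy processes; see Park and Song \cite{PS} for relativistic stable processes. Brown's construction also underlies the recent work \cite{FL1,FL2,Ke} on the Laplacian. By a semiclassical method, Frank and Geisinger \cite{FG} obtained two-term asymptotics for eigenvalue sums of the fractional Laplacian. These imply \eqref{expansion}, but their theorem assumes a smoother boundary.

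The proof below uses none of these tools. We integrate $r_D$ along vertical lines in a boundary chart. At almost every boundary point, the magnified domain is locally trapped between two nearby parallel half-spaces. The value of $r_H$ on the diagonal is a \emph{monotone} function of the distance to $\partial H$, so it is continuous off a countable set. This gives convergence almost everywhere, which is all that the dominated convergence theorem asks for. A single inequality, Lemma~\ref{compare}, supplies the localization, the trapping and the dominating function.

The ingredients have well-known precedents. Lemma~\ref{compare} combines domain monotonicity with a crude form of Kac's principle of not feeling the boundary \cite{Kac}; compare \cite[Lemma~2.1 and Proposition~2.3]{BK}. The martingale in its proof is the one that defines the stable bridge. Comparison with half-spaces is the basic idea of \cite{B,BKS}, and for the Laplacian, where $r_H$ is explicit, two parallel half-spaces are used in this way at good points; see for instance \cite{Ke}. Blowing up at almost every boundary point is a standard device of geometric measure theory, and our use of it was suggested by the first-order formulas for volumes of dilations and erosions in \cite{KR}. The contribution of this note is to put these ideas together so that no quantitative estimate near the boundary is needed. No result of the papers just cited is used in the proof.

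\section{Preliminaries}

We write $B(a,R)$ for an open ball, $B_R=B(0,R)$, and $\kappa=1/|B_1|$. A \emph{Lipschitz epigraph} is a set which, in some orthonormal coordinates $x=(x',x_d)$, has the form $\{x_d>\phi(x')\}$ with $\phi:\R^{d-1}\to\R$ Lipschitz. That $D$ is a Lipschitz domain means that near each boundary point it coincides with a Lipschitz epigraph.

Besides the properties of $p_t$ listed above, we use two textbook facts.
\begin{itemize}
\item \emph{Optional stopping} \cite[Chapter~II, Theorem~3.3]{RY}. If $M$ is a nonnegative right-continuous supermartingale, $M_\infty=0$, and $S\le T$ are stopping times, then $EM_T\le EM_S$.
\item \emph{Rademacher's theorem and the area formula} \cite[Chapter~3]{EG}. A Lipschitz function $\phi$ on $\R^{d-1}$ is differentiable almost everywhere, and $\cH$ restricted to its graph is the image of $\sqrt{1+|\nabla\phi(y)|^2}\,dy$ under $y\mapsto(y,\phi(y))$.
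\end{itemize}

For an open set $U$ containing the origin, define
\[
F(U)=r_U(1,0,0)=E^0\bigl(\tau_U<1;\ p_{1-\tau_U}(X_{\tau_U})\bigr).
\]
Then $F$ is invariant under orthogonal maps, and $F(\Rd)=0$. If $h=t^{1/\alpha}$, the process $u\mapsto x+hX_{u/t}$ has law $P^x$ under $P^0$. Hence \eqref{scalingp} and \eqref{rD} give, for any open set $\Omega$ and $x\in\Omega$,
\begin{equation}\label{scaling}
t^{d/\alpha}r_\Omega(t,x,x)=F\Bigl(\frac{\Omega-x}{h}\Bigr).
\end{equation}

\begin{lemma}\label{compare}
Let $U$ and $V$ be open sets containing the origin and let $R>0$. Then $0\le F(V)\le C_1$, and
\begin{equation}\label{key}
U\cap B_R\subset V\quad\Longrightarrow\quad F(V)\le F(U)+\kappa R^{-d}.
\end{equation}
\end{lemma}

\begin{proof}
Put $M_u=p_{1-u}(X_u)$ for $0\le u<1$ and $M_u=0$ for $1\le u\le\infty$, so that $F(V)=E^0M_{\tau_V}$. By the Markov property and the Chapman--Kolmogorov equation, $M$ is a martingale on $[0,1)$. It is therefore a nonnegative right-continuous supermartingale on $[0,\infty)$, and optional stopping gives $0\le F(V)\le E^0M_0=C_1$.

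Now suppose that $W=U\cap B_R\subset V$. Either $\tau_W=\tau_U$, or else $\tau_W=\tau_{B_R}<\infty$ and $|X_{\tau_W}|\ge R$. For $|z|\ge R$ and $u>0$, radial monotonicity gives $|B_R|\,p_u(z)\le\int_{B_R}p_u\le1$. Thus in both cases
\[
M_{\tau_W}\le M_{\tau_U}+\kappa R^{-d}.
\]
Since $\tau_W\le\tau_V$, optional stopping yields $F(V)\le E^0M_{\tau_W}\le F(U)+\kappa R^{-d}$.
\end{proof}

Letting $R\to\infty$ in \eqref{key} shows that $F(V)\le F(U)$ whenever $U\subset V$. Taking $U=\Rd$ shows that
\begin{equation}\label{decay}
B_R\subset V\quad\Longrightarrow\quad F(V)\le C_1\wedge\kappa R^{-d}.
\end{equation}

For a unit vector $n$ and $q>0$, let $H(n,q)=\{z:z\cdot n+q>0\}$. By invariance under rotations and translations,
\[
f(q):=F(H(n,q))=r_H(1,qe_1,qe_1)
\]
does not depend on $n$. The half-spaces increase with $q$, so $f$ is nonincreasing and has at most countably many discontinuities. By \eqref{decay} and $d\ge2$, the constant $C_2=\int_0^\infty f(q)\,dq$ is finite.

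\section{Proof of main result}

The theorem reduces to the following statement about epigraphs, whose proof is given after the reduction.

\begin{proposition}\label{graph}
If $\Omega$ is a Lipschitz epigraph and $\chi$ is a continuous function on $\Rd$ with compact support, then
\begin{equation}\label{graphlimit}
\lim_{h\to0^+}\frac1h\int_\Omega\chi(x)\,F\Bigl(\frac{\Omega-x}{h}\Bigr)dx=C_2\int_{\partial\Omega}\chi\,d\cH.
\end{equation}
\end{proposition}

Note that \eqref{graphlimit} also holds for $\Omega=\Rd$, both sides being zero.

\begin{proof}[Proof of Theorem \ref{main}]
Let $h=t^{1/\alpha}$. By \eqref{scalingp} and \eqref{scaling},
\begin{equation}\label{deficit}
C_1|D|-t^{d/\alpha}Z_D(t)=\int_DF\Bigl(\frac{D-x}{h}\Bigr)dx.
\end{equation}
Cover $\overline D$ by finitely many balls $B(a_j,\rho_j)$ such that $D$ coincides in $B(a_j,2\rho_j)$ with a set $\Omega_j$ which is either a Lipschitz epigraph or $\Rd$. Choose continuous functions $\chi_j$ with $\supp\chi_j\subset B(a_j,\rho_j)$ and $\sum_j\chi_j=1$ on $\overline D$.

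For $x\in D\cap\supp\chi_j=\Omega_j\cap\supp\chi_j$, the sets $(D-x)/h$ and $(\Omega_j-x)/h$ coincide in $B_{\rho_j/h}$. Applying \eqref{key} in both directions, we see that their $F$-values differ by at most $\kappa(h/\rho_j)^d$. Therefore
\[
\frac1h\int_DF\Bigl(\frac{D-x}{h}\Bigr)dx
=\sum_j\frac1h\int_{\Omega_j}\chi_j(x)\,F\Bigl(\frac{\Omega_j-x}{h}\Bigr)dx+O(h^{d-1}).
\]
The error tends to zero because $d\ge2$. By Proposition~\ref{graph}, the sum tends to
\[
C_2\sum_j\int_{\partial\Omega_j}\chi_j\,d\cH=C_2\sum_j\int_{\partial D}\chi_j\,d\cH=C_2\cH(\partial D).
\]
Together with \eqref{deficit}, this is \eqref{expansion}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graph}]
After a rotation, $\Omega=\{x_d>\phi(x')\}$, where $\phi$ has Lipschitz constant $L$. Substitute $x=(y,\phi(y)+hs)$ with $y\in\R^{d-1}$ and $s>0$. The expression under the limit in \eqref{graphlimit} becomes
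\begin{equation}\label{double}
\int_{\R^{d-1}}\int_0^\infty\chi(y,\phi(y)+hs)\,F(U_h)\,ds\,dy,
\end{equation}
where
\[
U_h=U_h(y,s)=\frac{\Omega-x}{h}=\Bigl\{z:\ z_d+s>\frac{\phi(y+hz')-\phi(y)}{h}\Bigr\}.
\]
The difference quotient is at most $L|z|$, so $U_h$ contains $B_{s/(1+L)}$. By \eqref{decay},
\[
F(U_h)\le C_1\wedge\kappa(1+L)^ds^{-d},
\]
which is integrable in $s$. Moreover $\chi$ is bounded, and the integrand in \eqref{double} vanishes for $y$ outside a fixed compact set. So the integrand has an integrable majorant independent of $h$.

To find its pointwise limit, let $y$ be a point of differentiability of $\phi$ and put
\[
w=w(y)=\sqrt{1+|\nabla\phi(y)|^2},\qquad n=\frac{(-\nabla\phi(y),1)}{w},\qquad q=\frac sw.
\]
Then $U_h=\{z:z\cdot n+q>\eta_h(z)\}$, where
\[
\eta_h(z)=\frac{\phi(y+hz')-\phi(y)-h\nabla\phi(y)\cdot z'}{hw}
\]
tends to zero uniformly on bounded sets as $h\to0$. Fix $R>0$ and $0<\varepsilon<q$. For all small $h$ we have $|\eta_h|\le\varepsilon$ on $B_R$, and so
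\[
U_h\cap B_R\subset H(n,q+\varepsilon),\qquad H(n,q-\varepsilon)\cap B_R\subset U_h.
\]
Two applications of \eqref{key} give
\[
f(q+\varepsilon)-\kappa R^{-d}\le F(U_h)\le f(q-\varepsilon)+\kappa R^{-d}.
\]
Letting $h\to0$, then $R\to\infty$ and $\varepsilon\to0$, we find that $F(U_h)\to f(q)$ provided $f$ is continuous at $q$. Thus for almost every $y$, and then for all but countably many $s$, the integrand in \eqref{double} converges to $\chi(y,\phi(y))f(s/w(y))$.

By dominated convergence, \eqref{double} tends to
\[
\int_{\R^{d-1}}\chi(y,\phi(y))\int_0^\infty f\Bigl(\frac{s}{w(y)}\Bigr)ds\,dy
=C_2\int_{\R^{d-1}}\chi(y,\phi(y))\,w(y)\,dy.
\]
By the area formula, this equals $C_2\int_{\partial\Omega}\chi\,d\cH$.
\end{proof}

\end{document}
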